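# A short proof of the grid theorem for strong immersions of walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel, Jacobs, Knappe and Wollan proved that a graph excludes a large wall as a strong immersion if and only if it has a tree-cut decomposition of small adhesion whose torsos have almost thin 3-centres. We give a short proof of both directions. It uses the classical grid theorem, as the original does, but none of the four further results that the original imports. In particular, the degree bound of Dvořák and Klimošová is replaced by a half-page depth-first search argument. The resulting bounds are polynomial in both directions.

## 1. Introduction

### Definitions

Graphs are finite and loopless, and may have parallel edges. When we identify vertices, we keep parallel edges and discard loops. An edge *leaves* a vertex set $S$ if it has exactly one end in $S$. We write $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$. A graph is *3-edge-connected* if at least three edges leave every nonempty proper vertex set.

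A *strong immersion* of $H$ in $G$ maps the vertices of $H$ to distinct *branch vertices* of $G$. It maps the edges of $H$ to edge-disjoint paths that join the corresponding branch vertices and contain no other branch vertex.

For $\ell\ge2$, take the vertices $(i,j)$ with $1\le i\le\ell$ and $1\le j\le2\ell$, all edges $(i,j)(i,j+1)$, and the edges $(i,j)(i+1,j)$ with $i\equiv j\pmod 2$. Deleting the two vertices of degree 1 gives the *wall* $W_\ell$. It has fewer than $2\ell^2$ vertices, all of degree at most 3.

A *tree-cut decomposition* of $G$ consists of a tree $T$ and disjoint, possibly empty, *parts* $X_t$ ($t\in V(T)$) with union $V(G)$. Each edge of $T$ splits $V(G)$ into two sides. The *adhesion* is the largest number of edges of $G$ between two such sides. The *torso* at $t$ arises from $G$ by identifying, for each component of $T-t$, the union of its parts to one *peripheral* vertex.

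To *dissolve* a vertex of degree at most 2 is to delete it if its degree is at most 1, and to suppress it otherwise. Unless the vertex is isolated, this is the same as merging it into any one of its neighbours. The *3-centre* of a torso is obtained by dissolving peripheral vertices of degree at most 2 for as long as possible. The order does not matter [8, Lemma 9].

Given an ordering $v_1,v_2,\dots$ of the vertices of a graph, an edge $v_iv_k$ *jumps* $v_j$ if $i<j<k$. The graph is *$\alpha$-thin* if, in some ordering, each vertex is jumped by at most $\alpha$ edges. This property is preserved by subgraphs and disjoint unions. A graph is *almost $\alpha$-thin* if it becomes $\alpha$-thin on deleting at most $\alpha$ vertices, each with at most $\alpha$ neighbours in the original graph.

For brevity, an *$\alpha$-decomposition* is a tree-cut decomposition of adhesion at most $\alpha$ in which the 3-centre of every torso is almost $\alpha$-thin.

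### The theorem

Beyond textbook facts, we use one result.

**Grid theorem** (Robertson and Seymour [7]). *For every $\ell$ there is an integer $w(\ell)\ge1$ such that every graph containing no subdivision of $W_\ell$ has a tree-decomposition with bags of size at most $w(\ell)$.*

We prove the following.

**Theorem A.** *Let $\ell\ge2$ and $\alpha=(24\ell^4)^3\,w(\ell)$. Every graph with no strong immersion of $W_\ell$ has an $\alpha$-decomposition.*

**Theorem B.** *Let $\alpha\ge3$ be an integer and $\ell=6\alpha^3$. No graph with an $\alpha$-decomposition contains a strong immersion of $W_\ell$.*

These are the two main theorems of Diestel, Jacobs, Knappe and Wollan [3], with explicit bounds. The restrictions on $\ell$ and $\alpha$ lose nothing, since increasing either parameter weakens the hypothesis.

### Previous work and what is new

The only previous proof I know is the one in [3]. I compare with its revised version, which repairs a gap in the published one. Its proof of Theorem A uses the grid theorem and four further results:

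1. the theorem of Dvořák and Klimošová [4] that a 3-edge-connected graph with a vertex of sufficiently many neighbours strongly immerses any given subcubic graph;
2. a finite star–comb lemma [1];
3. the description by Marx and Wollan [6] of graphs with no large star minor;
4. Wollan's tree-cut decomposition of graphs of bounded degree and tree-width [8].

The first of these is substantial. It is proved in [4], for all maximum degrees, through the Mader–Frank splitting-off theorem and a sequence of reductions. Its weak-immersion version in [6] uses tangles. Dvořák and Wollan [5] have a structure theorem for general excluded strong immersions, but it has no converse for walls.

The proof below uses none of these results. The new points are as follows.

- **A direct proof of the degree bound.** Lemma 1 proves the subcubic case of [4] from scratch, using one depth-first search tree. For a target graph on $n$ vertices the threshold is $6n^2$, where [4] gives $36\cdot7^{28}\,n$.
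- **One estimate for the whole structure.** The degree bound extends to every set that is connected by edges of high multiplicity (Lemma 2). This estimate bounds the adhesion, the deleted set, the neighbourhoods of its vertices and the thinness. It replaces the separate immersion constructions and the count of four classes of edges in [3].
- **Fewer cases.** All cuts of size at most 2 are handled by one operation. The converse needs no separate cases for core and peripheral vertices.
- **Polynomial bounds.** Chuzhoy and Tan [2] give $w(\ell)=O(\ell^9\operatorname{polylog}\ell)$, so Theorem A holds with $\alpha=O(\ell^{21}\operatorname{polylog}\ell)$. The bound in [3] is at least exponential in $\ell^2$, because of the star–comb lemma. Theorem B improves $\ell=O(\alpha^4)$ to $O(\alpha^3)$.

From [3] I keep the reduction to 3-edge-connected graphs, the auxiliary graph of high-multiplicity edges, and the plan of proving the converse with a well-linked set and an interval of the ordering. The use of a star with tripled edges comes from [4, 6, 8].

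## 2. A vertex with many neighbours

An *$n$-fan* with *centre* $c$ consists of distinct *tips* $z_1,\dots,z_n\ne c$ and $3n$ edge-disjoint paths, three from each tip to $c$, where each path avoids all the other tips. To find a fan it suffices to find walks with these properties, since they can be shortened to paths.

A graph with an $n$-fan strongly immerses every graph $H$ with at most $n$ vertices and maximum degree at most 3. Indeed, place the vertices of $H$ on the tips. For each edge of $H$, take one unused path from each of its ends, join these at $c$, and shorten the resulting walk to a path.

We build fans from *tripods*. Let $B$ be a connected vertex set, and choose three distinct edges leaving $B$. Then some $z\in B$ is the start of three edge-disjoint paths, the *legs*, which run in $B$ and then end with these three edges. To see this, let $z$ be the median, in a spanning tree of $G[B]$, of the three ends in $B$. These ends need not be distinct.

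**Lemma 1.** *In a 3-edge-connected graph, every vertex $c$ with at least $6n^2$ neighbours is the centre of an $n$-fan.*

*Proof.* Call the neighbours of $c$ *marked*. Take a depth-first search tree rooted at $c$, so that every edge of the graph joins a vertex to one of its ancestors. The *subtree* of a vertex consists of that vertex and its descendants.

*Case 1: some vertex $x$ has $3n$ children whose subtrees $B_1,\dots,B_{3n}$ each contain a marked vertex.*

Let $P$ be the tree path from $c$ to $x$. At least three edges leave each $B_i$, and all of them end on $P$. So we can choose three distinct edges leaving $B_i$ that end in $c$, in $x$, and in some vertex $y_i$ of $P$, respectively. (If $x=c$, any three will do.) Take a tripod for these edges, starting at $z_i\in B_i$.

Renumber so that $y_1,\dots,y_{3n}$ occur in this order along $P$, repetitions allowed. For $i=1,4,\dots,3n-2$, consider the three walks

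$$
z_i\to c,\qquad
z_i\to y_i\xrightarrow{\;P\;}y_{i+1}\to z_{i+1}\to c,\qquad
z_i\to x\to z_{i+2}\to c,
$$

where each unlabelled arrow follows a different leg. All the legs are edge-disjoint from each other and from $P$. The segments of $P$ that we use are edge-disjoint by the numbering. The walks from $z_i$ stay in $P\cup B_i\cup B_{i+1}\cup B_{i+2}$. Hence we have an $n$-fan with tips $z_1,z_4,\dots,z_{3n-2}$.

*Case 2: there is no such vertex.*

Repeat the following $n$ times. In what remains of the tree, choose a deepest vertex whose subtree has at least three marked vertices, and cut off that subtree.

Fewer than $3n$ children of the chosen vertex have marked vertices in their subtrees, and each has at most two. So the piece cut off has at most $1+2(3n-1)<6n$ marked vertices. Thus at least $6n$ marked vertices remain before each of the $n$ rounds. It follows that the required vertex exists and is not $c$.

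We obtain $n$ disjoint connected sets that avoid $c$ and each send three edges to $c$. Their tripods form an $n$-fan. ∎

## 3. Proof of Theorem A

Put
$$n=2\ell^2,\qquad g=6n^2,\qquad w=w(\ell),$$
so that $\alpha=wg^3$. Let $G$ have no strong immersion of $W_\ell$. Then $G$ has no $n$-fan and contains no subdivision of $W_\ell$.

### 3.1. The 3-edge-connected case

Suppose that $G$ is 3-edge-connected. Call an edge *heavy* if its ends are joined by at least $3n$ edges, and *light* otherwise. Let $A$ be the simple graph on $V(G)$ in which two vertices are adjacent if a heavy edge joins them. A nonempty set $S$ is *solid* if $A[S]$ is connected. A *clump* is a maximal solid set. The clumps partition $V(G)$, and every edge leaving a clump is light. Neighbours are always taken in $G$ unless stated otherwise.

**Lemma 2.** *Every solid set $S$ satisfies $|N(S)|<g$. Consequently, fewer than $g^2$ vertices of $S$ have a neighbour outside $S$, and fewer than $g^3$ light edges leave $S$.*

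*Proof.* Identifying $S$ to one vertex $c$ preserves 3-edge-connectivity. If $|N(S)|\ge g$, Lemma 1 gives an $n$-fan with centre $c$ in the resulting graph. Viewed in $G$, its $3n$ paths meet $S$ exactly in their last vertices. As $S$ is solid, $G[S]$ has $3n$ edge-disjoint spanning trees. Extend each path, through a tree of its own, to one fixed vertex of $S$. This gives an $n$-fan in $G$, a contradiction.

Single vertices are solid, so each vertex of $N(S)$ also has fewer than $g$ neighbours. Hence there are fewer than $g^2$ adjacent pairs $u\in S$, $v\notin S$. Each pair is joined by fewer than $3n\le g$ light edges. ∎

**The decomposition.** By the grid theorem, $G$ has a tree-decomposition with bags of size at most $w$. For each clump $C$, choose a node of this decomposition whose bag meets $C$, and attach to it a new leaf $t_C$ with the same bag. Then split nodes of degree greater than 3, copying their bags, until all degrees are at most 3. Call the resulting tree $T$ and its bags $V_t$.

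Let $X_{t_C}=C$ for every clump $C$, and let all other parts be empty. We show that this is an $\alpha$-decomposition.

**Adhesion.** Let $st\in E(T)$, and let $e$ be an edge of $G$ between its two sides. Then $e$ joins clumps $C$ and $C'$ whose leaves lie in different components of $T-st$. The connected set $C\cup C'$ meets bags in both components, so it meets $V_s\cap V_t$. Thus $e$ leaves one of the at most $w$ clumps that meet $V_s$. By Lemma 2, there are at most $wg^3=\alpha$ such edges.

**Torsos.** At a node with empty part, the torso has at most three vertices. So does its 3-centre, which is therefore almost $\alpha$-thin.

Now consider a leaf $t_C$. Its peripheral vertex has degree at least 3 unless $C=V(G)$. So the 3-centre $K$ at $t_C$ is just $G$ with $V(G)\setminus C$, if nonempty, identified to one vertex.

*We claim that $C$ can be partitioned into fewer than $g$ induced paths of $A$.* This is clear if $|C|=1$. Otherwise take a breadth-first search tree of $A[C]$, and let $L$ be its set of childless vertices. Then $C\setminus L$ is solid and $L\subseteq N(C\setminus L)$, so $|L|<g$. At each vertex with children, keep the edge to just one child. This splits the tree into $|L|$ descending paths. Each is a shortest path in $A$, and so is induced. The claim follows.

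For each of these paths $P=v_1\dots v_r$, the graph $G[V(P)]$ is $g^3$-thin in this order. Indeed, an edge that jumps $v_j$ is light because $P$ is induced in $A$, and it leaves the solid set $\{v_1,\dots,v_{j-1}\}$. Lemma 2 bounds the number of such edges by $g^3$.

Let $D$ be the set of vertices of $C$ that have a neighbour in $G$ outside their own path. The paths are solid, so Lemma 2 gives $|D|<g\cdot g^2$. Each vertex of $D$ has fewer than $g$ neighbours in $G$, and hence in $K$. Finally, $K-D$ is the disjoint union of the graphs $G[V(P)\setminus D]$ and at most one isolated vertex, so it is $g^3$-thin. Thus $K$ is almost $\alpha$-thin.

### 3.2. The general case

We use induction on $|V(G)|$. By §3.1, we may assume that $G$ is not 3-edge-connected. Partition $V(G)$ into nonempty sets $U_1,U_2$ so that the number $k$ of edges between them is minimum. Then $k\le2$. Choose $u_1\in U_1$ and $u_2\in U_2$, adjacent if $k>0$. Obtain $G_1$ from $G$ by merging all of $U_2$ into $u_1$, and define $G_2$ symmetrically.

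The graph $G_1$ is $G[U_1]$ with at most one extra edge. This edge occurs only if $k=2$. In that case $G[U_2]$ is connected by the minimality of $k$, so the extra edge can be replaced by a path through $U_2$. Hence $G$ contains a subdivision of $G_1$, and likewise of $G_2$. So neither graph has a strong immersion of $W_\ell$.

By induction, each $G_i$ has an $\alpha$-decomposition, with tree $T_i$ say. Let $t_i$ be the node whose part contains $u_i$. Join $T_1$ and $T_2$ by the edge $t_1t_2$, keeping all parts. This is a tree-cut decomposition of $G$, and the cut at $t_1t_2$ has size $k\le\alpha$. By symmetry it remains to check the edges and nodes of $T_1$.

Seen from an edge of $T_1$, or from a node of $T_1$ other than $t_1$, the set $U_2$ lies in the same direction as $u_1$. So the corresponding cut or torso is the same as for $G_1$.

At $t_1$, the torso has one new peripheral vertex, which represents $U_2$. It has degree $k\le2$ and is either isolated or adjacent to $u_1$. Dissolving it gives the old torso, so the 3-centre is unchanged. This proves Theorem A. ∎

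## 4. Proof of Theorem B

Let $\alpha\ge3$, $\ell=6\alpha^3$ and $m=\ell-2$.

**A well-connected set in the wall.** Let $Z$ consist of the $m$ vertices $(1,j)$ of $W_\ell$ with $j$ odd and $3\le j\le2\ell-3$. Suppose that $Y\subseteq V(W_\ell)$ contains exactly $a$ vertices of $Z$, where $0<a\le m/2$. We show that at least $\max(3,a)$ edges leave $Y$.

At least three do, because any $(1,p),(1,q)\in Z$ with $p<q$ are joined by three edge-disjoint paths. One runs along the first row, one is $(1,p),(2,p),\dots,(2,q),(1,q)$, and the third is
$$(1,p),\dots,(1,1),(2,1),(2,2),(3,2),\dots,(3,2\ell),(2,2\ell),(2,2\ell-1),(1,2\ell-1),\dots,(1,q).$$

For the bound $a$, let the $k$th *column* consist of the vertices with second coordinate $2k-1$ or $2k$. The columns are disjoint and connected, each meets every row, and each contains at most one vertex of $Z$. If fewer than $a$ edges leave $Y$, then one of the $a$ columns meeting $Y\cap Z$ lies entirely in $Y$. Similarly, some column lies entirely outside $Y$. But then each of the $\ell>a$ rows contains an edge leaving $Y$, a contradiction.

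**Passing to a 3-centre.** Suppose that $G$ has both an $\alpha$-decomposition, with tree $T$, and a strong immersion of $W_\ell$. Colour the edges used by the immersion red, and put a *token* on the image of each vertex of $Z$. Since the paths of the immersion are edge-disjoint, $G$ has the following property.

> **(1)** If a vertex set holds $a$ tokens, where $0<a\le m/2$, then at least $\max(3,a)$ red edges leave it.

Identifying vertices preserves (1), if tokens move with their vertices.

Let $t$ be a weighted centroid of $T$, so that the parts of each component of $T-t$ together hold at most $m/2$ tokens. By (1) and the adhesion bound, they hold at most $\alpha$. The torso at $t$ therefore satisfies (1) and also the following.

> **(2)** A vertex that holds a token holds at most $\alpha$ tokens and is incident with at most $\alpha$ red edges.

Indeed, a peripheral vertex has degree at most $\alpha$, and a branch vertex is incident with at most three red edges because the immersion is strong.

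Both properties survive each step in forming the 3-centre $K$ of this torso. By (1) and (2), the vertex being dissolved holds no token. If it is isolated, deleting it is harmless. Otherwise merge it into a neighbour, along a red edge if it has one. This preserves (1), and it does not increase the number of tokens or red edges at any remaining vertex. So $K$ satisfies (1) and (2).

**An interval with a small cut.** Choose a set $D$ and an ordering of $K-D$ which show that $K$ is almost $\alpha$-thin. Then $|D|\le\alpha$ and $|N_K(D)|\le\alpha^2$. So $D\cup N_K(D)$ holds at most $\alpha^2+\alpha^3$ tokens, and the other vertices form at most $\alpha^2+1$ intervals of the ordering. As $\alpha\ge3$, we have
$$m=6\alpha^3-2>\alpha^2+\alpha^3+4\alpha(\alpha^2+1).$$
Hence one of these intervals holds more than $4\alpha$ tokens. Let $I$ be a minimal subinterval of it that still does. Both ends of $I$ hold tokens, and $I$ holds at most $5\alpha\le m/2$ tokens. By (1), more than $4\alpha$ red edges leave $I$.

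On the other hand, no edge joins $I$ to $D$. So every edge leaving $I$ is incident with an end of $I$ or jumps an end of $I$. By (2), at most $2\alpha$ red edges are of the first kind. By thinness, at most $2\alpha$ edges are of the second kind. This contradiction proves Theorem B. ∎
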